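\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\PI}{\mathrm{PI}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Reflexivity of $N^{1,p}$ by halving upper gradients]
{Reflexivity of $N^{1,p}$ Sobolev spaces\\ by halving upper gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarado, Haj\l{}asz, and Mal\'y proved Cheeger's reflexivity theorem by exhibiting an explicit equivalent norm on $N^{1,p}(X)$, $p\in[1,\infty)$, which is uniformly convex for $p>1$. Here $X$ is a doubling space with a $p$-Poincar\'e inequality. We give a short proof of their theorem that is the same for all $p$ and uses neither weak convergence nor the modulus of curve families. It rests on one observation: an upper gradient can be cut in half at the price of adding a term controlled by the explicit norm. The argument also extends their pointwise estimate for the minimal $p$-weak upper gradient to $p=1$ and to spaces that are not complete.
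\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The upper gradients of Heinonen and Koskela \cite{HK} led Cheeger \cite{Ch} and Shanmugalingam \cite{Sha} to a theory of Sobolev spaces on a metric-measure space $(X,d,\mu)$. For $p\in[1,\infty)$, the space $N^{1,p}(X)$ of \cite{Sha} is the Banach space determined by the norm
$$
\|u\|_{N^{1,p}(X)}:=\big(\|u\|_p^p+I(u)^p\big)^{1/p},
\qquad
I(u):=\inf\{\|g\|_p:\ g\text{ is an upper gradient of }u\}.
$$
In this paper $\mu$ is always Borel regular and doubling, but $X$ need not be complete. One says that $X$ \emph{supports a $p$-Poincar\'e inequality} if, for some $c_{\PI}>0$ and $\lambda\ge1$,
\begin{equation}
\label{PI}
\fint_B|u-u_B|\,d\mu\le c_{\PI}\diam(B)\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
whenever $B$ is a ball and $g$ is an upper gradient of a Borel function $u\in L^1_{\rm loc}(X)$. The notation is explained in Section~\ref{prelims}.

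If \eqref{PI} holds and $p>1$, then $N^{1,p}(X)$ has an equivalent uniformly convex norm, and so it is reflexive. Cheeger \cite{Ch} deduced this from his differentiation theorem for Lipschitz functions; see also Keith \cite{Keith}. Ambrosio, Colombo, and Di Marino \cite{ACD} obtained such a norm from a $\Gamma$-limit of discrete energies, on complete metrically doubling spaces and without \eqref{PI}. Durand-Cartagena and Shanmugalingam \cite{DS} shortened that argument in the presence of \eqref{PI}. By other methods, Eriksson-Bique and Soultanis \cite{ES} established reflexivity on spaces of finite Hausdorff dimension.

The simplest earlier proof that we know is due to Alvarado, Haj\l{}asz, and Mal\'y \cite{AHM}, who replaced the $\Gamma$-limit by a formula. Given $k\in\N$, fix any cover $\{B_i^k\}_i$ of $X$ by balls of radius $2^{-k}$ for which the balls $\frac15B_i^k$ are disjoint. Write $B_i^k\sim B_j^k$, and call the two balls \emph{neighbors}, if $\dist(B_i^k,B_j^k)<2^{-k}$. Let $B^k[x]$ be the first ball of the cover that contains $x$, and put
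\begin{gather}
\label{Tk}
|T_ku(x)|_p:=2^k\Big(\sum_{j:\,B_j^k\sim B^k[x]}|u_{B^k[x]}-u_{B_j^k}|^p\Big)^{1/p},\\
\notag
\|u\|_{1,p}^*:=\Big(\|u\|_p^p+\limsup_{k\to\infty}\big\||T_ku|_p\big\|_p^p\Big)^{1/p}.
\end{gather}
Our aim is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem~1.1]{AHM}}]
\label{main}
Let $p\in[1,\infty)$ and let $X$ support a $p$-Poincar\'e inequality. Then $\|\cdot\|_{1,p}^*$ is a norm on $N^{1,p}(X)$ equivalent to $\|\cdot\|_{N^{1,p}(X)}$. For $p>1$ this norm is uniformly convex, and $N^{1,p}(X)$ is reflexive.
\end{theorem}

The difficulty lies in the lower bound
\begin{equation}
\label{lower}
I(u)\le C\liminf_{k\to\infty}\big\||T_ku|_p\big\|_p.
\end{equation}
In \cite{AHM} one first extracts a weak limit of $|T_ku|_p$. For $p=1$ this takes a separate equi-integrability argument and the Dunford--Pettis theorem. The lemmas of Mazur and Fuglede then show that a multiple of the limit is a $p$-weak upper gradient of a new representative of $u$. Finally, one checks that this representative is finite along almost every curve, and returns from it to $u$.

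We omit all of these steps by exploiting the fact that $u$ already has an upper gradient $g\in L^p(X)$. By \eqref{PI}, the step function $u_{B^k[x]}$ differs from $u(x)$ asymptotically by at most $C2^{-k}g(x)$. Compute the derivative of $u$ along a curve using increments of length $L2^{-k}$, where $L$ is large and fixed. Replacing $u$ by the step function changes the difference quotient by only $Cg/L$, and the increments of the step function are controlled by $T_ku$. The outcome is a new upper gradient
$$
\tilde g(x)\le\frac12\,g(x)+C\liminf_{k\to\infty}\fint_{B(x,L2^{-k})}|T_ku|_p\,d\mu,
$$
and \eqref{lower} follows from Fatou's lemma. Only genuine upper gradients occur, and $p=1$ is not a special case. In exchange, our constant in \eqref{lower} depends on the doubling and Poincar\'e constants, while the proof in \cite{AHM} gives $C=4$. This makes no difference to Theorem~\ref{main}.

As in \cite[Theorem~1.2]{AHM}, separability is a consequence.

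\begin{corollary}
\label{sep}
Under the assumptions of Theorem~\ref{main}, $N^{1,p}(X)$ is separable.
\end{corollary}

Since our estimate is pointwise, it also yields the next theorem. It was proved in \cite[Theorem~1.3]{AHM} for complete $X$ and $p>1$, with the help of the Keith--Zhong theorem \cite{KZ}. We need neither that theorem nor the two extra assumptions.

\begin{theorem}
\label{pointwise}
Under the assumptions of Theorem~\ref{main}, there is $C\ge1$ such that the minimal $p$-weak upper gradient $g_u$ of any $u\in N^{1,p}(X)$ satisfies
$$
C^{-1}g_u\le\limsup_{k\to\infty}|T_ku|_p\le Cg_u\qquad\text{$\mu$-a.e.\ in $X$.}
$$
\end{theorem}

Several ingredients are borrowed. The upper bound \eqref{upper}, the comparison of neighbors in Lemma~\ref{chain}, and the use of \eqref{lower} to obtain uniform convexity come from \cite{AHM}. Passing to the limit in Clarkson's inequalities is an idea of \cite{ACD}. The telescoping sum in Lemma~\ref{osc} is standard, see \cite{HaK}. Lemma~\ref{curve} adapts the proof that the lower pointwise Lipschitz constant of a Lipschitz function is an upper gradient \cite[Proposition~1.11]{Ch}. Absorbing the error made on a much finer scale is a familiar device, used for instance in the dimension bounds of \cite{Ch,Keith}. For other pointwise descriptions of gradients through oscillations, see \cite{HyK,LL}. Our contribution is the halving argument, Lemma~\ref{curve} and Proposition~\ref{halving}, as a substitute for weak compactness.

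Section~\ref{prelims} lists the textbook facts that we use. Theorem~\ref{main} is proved in Section~\ref{mainsec}. Corollary~\ref{sep} and Theorem~\ref{pointwise} are derived in Sections~\ref{sepsec} and~\ref{ptsec}.

\section{Preliminaries}
\label{prelims}

\subsection{Notational conventions}
Balls are open and come with a center and a radius. For $B=B(x,r)$ we write $\theta B:=B(x,\theta r)$ and $u_B:=\fint_Bu\,d\mu:=\mu(B)^{-1}\int_Bu\,d\mu$. The norm of $L^p(X)$ is $\|\cdot\|_p$. Constants called $C$, $C_0$, $C_1$ depend only on $c_{\PI}$ and on the doubling constant.

\subsection{Metric-measure spaces}
Our standing assumption is that $\mu$ is Borel regular and that $0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls $B$. In particular, $X$ is separable. If $B'\subseteq B$ are balls and the radius of $B$ is at most $\theta$ times that of $B'$, then $B\subseteq2\theta B'$. Hence there is $K_\theta$, depending only on $\theta$ and $C_d$, such that
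\begin{equation}
\label{doub}
\mu(B)\le K_\theta\,\mu(B')
\qquad\text{and}\qquad
\fint_{B'}f\,d\mu\le K_\theta\fint_Bf\,d\mu\quad\text{for }f\ge0.
\end{equation}

Lebesgue's differentiation theorem holds in this setting \cite[Section~3.4]{HKST}: if $f$ is integrable on balls, then for a.e.\ $x$ we have $f_{B_k}\to f(x)$ whenever the balls $B_k$ contain $x$ and their radii tend to $0$.

For a Borel function $f\ge0$ and $r>0$, let
$$
A_rf(x):=\fint_{B(x,r)}f\,d\mu.
$$
This is a quotient of two lower semicontinuous functions of $x$, so it is Borel. Since $\mu(B(y,r))\le C_d\,\mu(B(x,r))$ when $d(x,y)<r$, Fubini's theorem gives
\begin{equation}
\label{avg}
\int_XA_rf\,d\mu=\int_Xf(y)\int_{B(y,r)}\frac{d\mu(x)}{\mu(B(x,r))}\,d\mu(y)\le C_d\int_Xf\,d\mu.
\end{equation}

\subsection{Sobolev spaces}
A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of a Borel function $u\colon X\to[-\infty,\infty]$ if
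\begin{equation}
\label{ug}
|u(\gamma(\ell))-u(\gamma(0))|\le\int_\gamma g\,ds:=\int_0^\ell g(\gamma(t))\,dt
\end{equation}
for all nonconstant rectifiable curves $\gamma\colon[0,\ell]\to X$, parametrized by arc-length. The left side is read as $\infty$ if one of the two values is infinite. The space $N^{1,p}(X)$ consists of the functions with $\|u\|_{N^{1,p}(X)}<\infty$, two of them being identified when their distance is zero. It is complete \cite[Theorem~3.7]{Sha}.

\subsection{Uniformly convex spaces}
A norm is \emph{uniformly convex} if to each $\eps>0$ there corresponds $\delta>0$ such that unit vectors with $\|u-v\|>\eps$ satisfy $\|u+v\|\le2(1-\delta)$. By the Milman--Pettis theorem \cite[Theorem~2.4.9]{HKST}, a Banach space with such a norm is reflexive. If $p\in(1,\infty)$ and $q:=\max\{p,p/(p-1)\}$, then Clarkson's inequalities \cite[Theorem~2]{Cl} show that in any $L^p$ space
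\begin{equation}
\label{clarkson}
\|f_1+f_2\|^q+\|f_1-f_2\|^q\le2^q\max\{\|f_1\|,\|f_2\|\}^q.
\end{equation}

\section{The main result}
\label{mainsec}

From now on $p\in[1,\infty)$, and $X$ supports a $p$-Poincar\'e inequality.

\subsection{Notation}
The neighbors $B_j^k$ of $B_i^k$, which include $B_i^k$ itself, lie in $4B_i^k$, and the balls $\frac15B_j^k$ are disjoint. By \eqref{doub} there are at most $N:=\lfloor K_{20}\rfloor$ of them. For $u\in L^p(X)$, let $T_ku(x)\in\R^N$ be the list of the numbers $2^k(u_{B^k[x]}-u_{B_j^k})$, where $B_j^k\sim B^k[x]$, in order of increasing $j$ and padded with zeros. Then $T_k$ is linear, and the $\ell^p$ norm of $T_ku(x)$ is \eqref{Tk}. We also set
$$
S_ku(x):=u_{B^k[x]}.
$$
Both $S_ku$ and $T_ku$ are constant on the pieces of a countable Borel partition of $X$.

\subsection{Auxiliary results}
The Poincar\'e inequality enters only through the first lemma.

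\begin{lemma}
\label{osc}
There is a constant $C_0$ such that, if $g\in L^p(X)$ is an upper gradient of $u\in N^{1,p}(X)$, then
\begin{align}
\label{upper}
|T_ku|_p&\le C_0\big(A_{5\lambda2^{-k}}(g^p)\big)^{1/p}&&\text{everywhere, for all $k$,}\\
\label{error}
\limsup_{k\to\infty}2^k|u-S_ku|&\le C_0\,g&&\text{almost everywhere.}
\end{align}
\end{lemma}

\begin{proof}
Put $G_k:=(A_{5\lambda2^{-k}}(g^p))^{1/p}$ and $B:=B(x,5\cdot2^{-k})$. If $B'$ is $B^{k+1}[x]$ or a neighbor of $B^k[x]$, then $B'\subseteq B$, so by \eqref{doub} and \eqref{PI},
$$
|u_{B'}-u_B|\le K_{10}\fint_B|u-u_B|\,d\mu\le10K_{10}c_{\PI}2^{-k}G_k(x).
$$
Thus the averages of $u$ over two such balls differ by at most $C2^{-k}G_k(x)$. This gives \eqref{upper}, and also $|S_{k+1}u-S_ku|\le C2^{-k}G_k$. At almost every point $S_ku\to u$ and $G_k\to g$ by Lebesgue's theorem, and there
\[
2^k|u-S_ku|\le C\sum_{j\ge k}2^{k-j}G_j\le2C\sup_{j\ge k}G_j\longrightarrow2Cg.\qedhere
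\]
\end{proof}

\begin{lemma}
\label{chain}
Let $u\in L^p(X)$, $k,L\in\N$, and $r:=L2^{-k}$. If $x$ and $y$ are joined by a curve of length at most $r$, then
$$
|S_ku(x)-S_ku(y)|\le4K_{2L}\,r\,A_r(|T_ku|_p)(x).
$$
\end{lemma}

\begin{proof}
Choose points $x=x_0,x_1,\dots,x_{2L}=y$ on the curve with $d(x_i,x_{i+1})\le2^{-k-1}$. For $i<2L$ the ball $U_i:=B(x_i,2^{-k-1})$ lies in $B(x,r)$. Any $z\in U_i$ is at distance less than $2^{-k}$ from $x_i$ and from $x_{i+1}$. Hence $B^k[x_i]$ and $B^k[x_{i+1}]$ are neighbors of $B^k[z]$, and
$$
|S_ku(x_i)-S_ku(x_{i+1})|\le2\cdot2^{-k}|T_ku(z)|_p.
$$
Averaging over $z\in U_i$ and using \eqref{doub}, we bound the left side by $2\cdot2^{-k}K_{2L}A_r(|T_ku|_p)(x)$. Now add these $2L$ inequalities.
\end{proof}

The next lemma takes the place of weak compactness. It does not involve the measure $\mu$.

\begin{lemma}
\label{curve}
Let $g$ be an upper gradient of $u$, and let $r_k>0$, $r_k\to0$. Suppose that $u_k\colon X\to\R$ and $h_k\colon X\to[0,\infty]$ are Borel functions such that
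$$
|u_k(x)-u_k(y)|\le r_kh_k(x)
$$
whenever $x$ and $y$ are joined by a curve of length at most $r_k$. Put
$$
h:=\liminf_{k\to\infty}h_k,\qquad e:=\limsup_{k\to\infty}\frac{|u-u_k|}{r_k}.
$$
Then $h+2e+\eps g$ is an upper gradient of $u$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,\ell]\to X$ be parametrized by arc-length. If $\int_\gamma g\,ds=\infty$, there is nothing to prove. Otherwise \eqref{ug}, applied to subcurves, shows that $f:=u\circ\gamma$ is finite and absolutely continuous. It therefore suffices to prove that $|f'|\le(h+2e)\circ\gamma$ a.e.

Consider the countably many Borel sets
$$
E_{a,n}:=\{t\in[0,\ell]:\ |f(t)-u_k(\gamma(t))|\le ar_k\text{ for all }k\ge n\},\qquad a\in\Q,\ n\in\N.
$$
Almost every $t\in(0,\ell)$ is a point of differentiability of $f$ and a density point of each $E_{a,n}$ that contains it. Fix such a $t$ and let $x:=\gamma(t)$. We may assume that $e(x)<\infty$. If $a>e(x)$ is rational, then $t\in E_{a,n}$ for some $n$. By density, there are $t_k\in E_{a,n}\cap[t,t+r_k]$ with $(t_k-t)/r_k\to1$. For $k\ge n$ we have
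$$
|f(t_k)-f(t)|\le|u_k(\gamma(t_k))-u_k(x)|+2ar_k\le r_k\big(h_k(x)+2a\big).
$$
The left side divided by $r_k$ converges to $|f'(t)|$, so $|f'(t)|\le h(x)+2a$. Let $a\downarrow e(x)$.
\end{proof}

\subsection{Proof of the main result}
Let $L:=\lceil8C_0\rceil$ and $C_1:=4K_{2L}$, and define
$$
Hu:=\liminf_{k\to\infty}A_{L2^{-k}}(|T_ku|_p).
$$

\begin{proposition}
\label{halving}
If $g\in L^p(X)$ is an upper gradient of $u\in N^{1,p}(X)$, then $u$ has an upper gradient $\tilde g$ such that $\tilde g\le\frac12g+C_1Hu$ a.e.
\end{proposition}

\begin{proof}
By Lemma~\ref{chain}, we can use Lemma~\ref{curve} with
$$
r_k:=L2^{-k},\qquad u_k:=S_ku,\qquad h_k:=C_1A_{r_k}(|T_ku|_p).
$$
Then $h=C_1Hu$, and $e\le C_0g/L\le g/8$ a.e.\ by \eqref{error}. Take $\tilde g:=h+2e+g/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u\in N^{1,p}(X)$ and let $g\in L^p(X)$ be an upper gradient of $u$. From \eqref{upper} and \eqref{avg}, and from Proposition~\ref{halving}, respectively, we get
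$$
\big\||T_ku|_p\big\|_p\le C\|g\|_p
\qquad\text{and}\qquad
I(u)\le\tfrac12\|g\|_p+C_1\|Hu\|_p.
$$
Take the infimum over $g$. As $I(u)<\infty$, the second inequality becomes $I(u)\le2C_1\|Hu\|_p$. By Jensen's inequality, Fatou's lemma, and \eqref{avg},
\begin{equation}
\label{fatou}
\|Hu\|_p^p\le\liminf_{k\to\infty}\int_XA_{L2^{-k}}(|T_ku|_p^p)\,d\mu\le C_d\liminf_{k\to\infty}\big\||T_ku|_p\big\|_p^p<\infty.
\end{equation}
We have proved \eqref{lower}, together with $\sup_k\big\||T_ku|_p\big\|_p\le CI(u)$.

Regard $J_ku:=(u,T_ku)$ as an element of $L^p(X\times\{0,\dots,N\})$, where the second factor carries the counting measure. The maps $J_k$ are linear and $\|u\|_{1,p}^*=\limsup_k\|J_ku\|$, so $\|\cdot\|_{1,p}^*$ is a seminorm. The two estimates above give
\begin{equation}
\label{equiv}
C^{-1}\|u\|_{N^{1,p}(X)}\le\liminf_{k\to\infty}\|J_ku\|\le\|u\|_{1,p}^*\le C\|u\|_{N^{1,p}(X)}.
\end{equation}
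Hence $\|\cdot\|_{1,p}^*$ is an equivalent norm.

Now let $p>1$ and $\|u\|_{1,p}^*=\|v\|_{1,p}^*=1$. Inequality \eqref{clarkson} for $J_ku$ and $J_kv$ implies
$$
\limsup_{k\to\infty}\|J_k(u+v)\|^q+\liminf_{k\to\infty}\|J_k(u-v)\|^q\le2^q.
$$
Applying \eqref{equiv} to $u-v$, we conclude that
$$
\big(\|u+v\|_{1,p}^*\big)^q+\big(C^{-2}\|u-v\|_{1,p}^*\big)^q\le2^q.
$$
Thus the norm is uniformly convex, and $N^{1,p}(X)$ is reflexive by the Milman--Pettis theorem.
\end{proof}

\section{Separability}
\label{sepsec}

We follow the plan of \cite[Section~4]{AHM}. For $p=1$ we need one more standard fact: under our assumptions, Lipschitz functions with bounded support are dense in $N^{1,p}(X)$; see Theorem~8.2.1 and the proof of Proposition~7.1.35 in \cite{HKST}.

\begin{proof}[Proof of Corollary~\ref{sep}]
Let $p>1$. The inclusion of $V:=N^{1,p}(X)$ in $L^p(X)$ is injective, because $\|u\|_{1,p}^*=0$ when $u=0$ a.e. Since $V$ is reflexive, the adjoint map from the separable space $L^{p/(p-1)}(X)$ to $V^*$ has dense range. So $V^*$ is separable, and therefore so is $V$.

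Let $p=1$. By H\"older's inequality $X$ supports a $2$-Poincar\'e inequality, so $N^{1,2}(X)$ is separable. For a ball $B$, let $V_B$ be the space of Lipschitz functions that vanish outside $B$. If $g$ is an upper gradient of $u\in V_B$, then so is $g\chi_B$. Indeed, for a curve that meets $X\setminus B$, apply \eqref{ug} to the parts before the first and after the last visit to this closed set. Consequently $V_B\subseteq N^{1,2}(X)$, and
$$
\|u\|_{N^{1,1}(X)}\le(2\mu(B))^{1/2}\|u\|_{N^{1,2}(X)}\qquad\text{for }u\in V_B.
$$
Thus $V_B$ is separable in the norm of $N^{1,1}(X)$. For a fixed $x_0$, the union of the spaces $V_{B(x_0,n)}$, $n\in\N$, is dense in $N^{1,1}(X)$, and the claim follows.
\end{proof}

\section{Pointwise estimates}
\label{ptsec}

We use two properties of the minimal $p$-weak upper gradient $g_u\in L^p(X)$, see \cite[Lemma~6.3 and Theorem~7.16]{Haj}. First, $g_u\le g$ a.e.\ for every upper gradient $g\in L^p(X)$ of $u$. Second, some sequence of upper gradients $g_m$ of $u$ converges to $g_u$ in $L^p(X)$ and a.e.

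\begin{proof}[Proof of Theorem~\ref{pointwise}]
Taking $g=g_m$ and letting $m\to\infty$, we see that \eqref{upper} holds with $g=g_u$. By Lebesgue's theorem, $D:=\limsup_k|T_ku|_p\le C_0g_u$ a.e.

Since $Hu\in L^p(X)$ by \eqref{fatou}, Proposition~\ref{halving} gives $g_u\le\frac12g_m+C_1Hu$ a.e. In the limit,
$$
g_u\le2C_1Hu\qquad\text{a.e.}
$$
It remains to check that $Hu\le D$ a.e. For rational $a>0$ and $n\in\N$, let $F_{a,n}$ be the set where $|T_ku|_p\le a$ for all $k\ge n$. Almost every $x$ has the following properties: $D(x)<\infty$; $x$ is a $\mu$-density point of each $F_{a,n}$ that contains it; and the sequence $A_{(L+5\lambda)2^{-k}}(g_u^p)(x)$ is bounded. Fix such an $x$. By \eqref{upper} and \eqref{doub}, the last property yields $M<\infty$ such that $|T_ku|_p\le M$ on $B(x,L2^{-k})$ for all $k$. If $a>D(x)$ is rational, then $x\in F_{a,n}$ for some $n$, and for $k\ge n$,
$$
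A_{L2^{-k}}(|T_ku|_p)(x)\le a+M\,\frac{\mu(B(x,L2^{-k})\setminus F_{a,n})}{\mu(B(x,L2^{-k}))}\longrightarrow a.
$$
Hence $Hu(x)\le D(x)$.
\end{proof}

\end{document}
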